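\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Problem}

\newcommand{\LS}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\FOLL}{\mathsf{FOLL}}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{Identifying Groups without Abelian Normal Subgroups\\ in Logarithmic Space and in Doubly Logarithmic Depth}
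\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that isomorphism of groups without Abelian normal subgroups (Fitting-free groups), given by multiplication tables, is decidable in $\LS$, and also by uniform circuits of polynomial size and depth $O(\log\log n)$, that is, in $\FOLL$. The best previous bound was $\AC^3$, due to Grochow, Johnson, and Levet, who asked whether the problem is in $\LS$. Within the same bounds we compute a canonical form, an isomorphism when there is one, and generators for the automorphism group.

The proof reduces a Fitting-free group of order $n$ to polynomially many edge-colored graphs on $O(\log n)$ vertices. To handle these, we show that every edge-colored graph on $k$ vertices can be canonically labeled with $O(k)$ bits of workspace, and by circuits of size $2^{O(k)}$ and depth $O(\log^* k)$.
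\end{abstract}

\section{Introduction}

In the \textsc{Group Isomorphism} problem (\textsc{GpI}) we are handed the multiplication tables of two groups of order $n$, and must say whether the groups are isomorphic. Trying all images of a small generating set takes time $n^{\log n+O(1)}$ (see \cite{Mil78}), and no polynomial-time algorithm is known. At quasipolynomial size, very shallow circuits suffice: Grochow, Karde\c{s}, and Levet \cite{GKL26} recently gave such circuits of depth three, along with the first superpolynomial lower bound at depth two. Circuits of polynomial size are available only for special classes of groups.

One of the central classes consists of the \emph{Fitting-free} groups, those with no nontrivial Abelian normal subgroup. The quotient of any finite group by its solvable radical is of this kind. Babai, Codenotti, and Qiao \cite{BCQ12}, continuing their work with Grochow \cite{BCGQ11}, placed isomorphism of Fitting-free groups in $\mathsf{P}$. Grochow, Johnson, and Levet \cite{GJL25} parallelized that algorithm to obtain $\AC^3$, which is still the bound reported in \cite{Lev26,GKL26}. They asked whether logarithmic space is enough \cite[Section~10]{GJL25}.

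\medskip\noindent\textbf{Main Results.} We answer their question, and we also lower the circuit depth to $O(\log\log n)$.

\begin{theorem}\label{thm:main}
Isomorphism of Fitting-free groups given by multiplication tables is in $\LS\cap\FOLL$. More precisely, for groups of order $n$, each of the following can be done in deterministic space $O(\log n)$, and also by uniform $\AC$ circuits of size $\poly(n)$ and depth $O(\log\log n)$.
\begin{enumerate}[label=(\alph*)]
\item Decide whether $G$ is Fitting-free. If it is, compute a faithful permutation representation of $G$ whose image $\Pi(G)$, as a set of permutations, depends only on the isomorphism type of $G$.
\item For $G$ Fitting-free and $H$ arbitrary, decide whether $G\cong H$, and if so output an isomorphism.
\item For $G$ Fitting-free, output generators for $\Aut(G)$.
\end{enumerate}
\end{theorem}

Both $\LS$ and $\FOLL$ are contained in $\AC^1$, and the containment of $\FOLL$ is strict. Previously, logarithmic space or depth $O(\log\log n)$ could be reached for this class only after guessing $O(\log n\log\log n)$ bits \cite[Section~9]{GJL25}, which makes the size superpolynomial. Theorem~\ref{thm:main} removes this nondeterminism.

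Binary codes of length $k$, and hence graphs with $k$ vertices and edges, can be encoded in Fitting-free groups of order $2^{O(k)}$ \cite[Section~8]{GJL25}. A logspace test must therefore compare such objects in space $O(k)$, which is too little to write down one permutation of $k$ points. Our second result shows that this can be done even for dense graphs. A \emph{colored graph} on $k$ vertices is a pair $(V,c)$, where $|V|=k$ and $c$ gives every ordered pair in $V\times V$ a color of $O(\log k)$ bits. A \emph{canonical labeling} assigns to each colored graph a linear order of its vertices, so that isomorphic inputs have the same color matrix when written in their assigned orders.

\begin{theorem}\label{thm:graph}
Colored graphs on $k$ vertices have a canonical labeling that is computable in deterministic space $O(k)$, and also by uniform $\AC$ circuits of size $2^{O(k)}$ and depth $O(\log^* k)$.
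\end{theorem}

\begin{corollary}\label{cor:codes}
Over a fixed finite field, permutation equivalence of linear codes of length $k$, given by generator matrices with at most $k$ rows, can be decided within the bounds of Theorem~\ref{thm:graph}.
\end{corollary}

For $k\in O(\log n)$, Levet \cite{Lev26} decided code equivalence, and computed all equivalences, in size $\poly(n)$ and depth $(\log^2 n)\poly(\log\log n)$. For the decision problem over a fixed field, Corollary~\ref{cor:codes} gives depth $O(\log^* n)$.

\medskip\noindent\textbf{Methods.} The algorithms of \cite{BCQ12,GJL25} solve \textsc{Twisted Code Equivalence} by dynamic programming over cosets. We use neither this nor \textsc{Coset Intersection}. Instead we break the symmetry of $G$ with choices that take $O(\log n)$ bits in total, and try all of them. There are three steps.

First, we order each orbit of $G$ on the simple factors of its socle (Section~\ref{sec:frames}). Structure trees, and the distinction between alternating groups that do and do not survive in the kernel of a block action, come from \cite{BCQ12}. Treating the orbits independently is too expensive, since one large alternating group may act on many of them. We pay for each alternating composition factor of $G$ only once.

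Second, we choose a generating set of $G$ in a reduced echelon form whose definition does not refer to an ordering of the orbits (Section~\ref{sec:sieves}). It yields a colored graph, with one vertex per orbit, that determines $G$. This is a non-Abelian analogue of Babai's reduction from code equivalence to graph isomorphism by information sets \cite{BCGQ11}. It rests on the least coset representatives of a stabilizer chain, which go back to Sims (see \cite{Ser03}).

Third, we canonize the graph (Section~\ref{sec:graphs}). We alternate Zemlyachenko's valence reduction \cite{ZKT85,Bab81} with splitting into connected components. Individualizing a vertex normally costs $\log k$ bits. In a connected graph of color valence $d$ we reduce the amortized cost to $O(\log d)$ bits, using a set of landmarks chosen in the manner of Thorup and Zwick \cite{TZ01}. The costs of all rounds then sum to $O(k)$.

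\medskip\noindent\textbf{Further Related Work.} Grochow and Levet \cite{GL26} showed how to find the socle factors in $\LS$, and gave a parallel isomorphism test when there are $O(\log n/\log\log n)$ of them. Packing short generating sets of all socle factors into seven group elements is taken from \cite[Section~9]{GJL25}.

The closest precursors of Theorem~\ref{thm:graph} are the combinatorial $2^{O(k)}$-time algorithms of Goldberg \cite{Gol83} and of Corneil and Goldberg \cite{CG84}, which also combine individualization with decomposition. Far better time bounds are known \cite{BL83,Bab16,Bab19}, and a recent preprint \cite{HJ26} reports time $k^{O(\log k)}$ for isomorphism testing. We have not found the space or depth bound of Theorem~\ref{thm:graph} in the literature. Sorting recursively canonized parts without storing them follows Lindell \cite{Lin92}. Schweitzer and Wiebking \cite{SW19} gave sequential canonization algorithms for explicitly listed codes and permutation groups.

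\section{Preliminaries}

\subsection{Groups}

Logarithms are to base $2$, and groups act on the right. If $H$ acts on $X$, then $H^X$ is the induced permutation group and $H_y$ is the stabilizer of $y$. We refer to \cite{DM96} for blocks and primitivity.

In this paper a \emph{giant} is $\Alt(X)$ or $\Sym(X)$ with $|X|\ge7$. We use the following standard facts. A nontrivial subnormal subgroup of a giant is a giant. A giant has trivial centralizer in $\Sym(X)$, and distinct points have distinct stabilizers in it. The commutator of two giants on $X$ is $\Alt(X)$. Every isomorphism $\Alt(X)\to\Alt(Y)$ with $|X|\geq 7$ is induced by a bijection $X\to Y$.

If $G$ is Fitting-free, its minimal subnormal subgroups are non-Abelian simple groups $T_x$, indexed by a set $\Omega$. Their product is direct and equals $\Soc(G)$, and the centralizer of $\Soc(G)$ is trivial. Hence $\sum_x\log|T_x|\le\log|G|$ and $|\Omega|\le\log|G|$. Conjugation gives an action of $G$ on $\Omega$.

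We need four consequences of the Classification of Finite Simple Groups.

\begin{theorem}\label{thm:cfsg}
There is an integer $C_0\ge1$ such that the following hold for every non-Abelian finite simple group $T$ and every primitive group $P$ of degree $q\ge2$.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Babai, Kantor, Lubotzky \cite{BKL89})} There are seven elements of $T$ such that every element of $T$ is a word of length at most $C_0\log|T|$ in them and their inverses.
\item \textup{(Kohl \cite{Koh03}; see also \cite[Section~2]{GPRV18})} $|\Out(T)|\le\log|T|$.
\item \textup{(Mar\'oti \cite{Mar02})} If $P$ does not contain the alternating group of degree $q$, then $|P|<50q^{\sqrt q}$.
\item \textup{(Glasby, Praeger, Rosa, Verret \cite{GPRV18})} The composition length of $P$ is at most $\frac83\log q$.
\end{enumerate}
\end{theorem}

\subsection{Computational Complexity}

An $\AC$ circuit has \textsf{NOT} gates and \textsf{AND}, \textsf{OR} gates of unbounded fan-in. The class $\FOLL$ consists of the problems with $\mathsf{DLOGTIME}$-uniform $\AC$ circuits of polynomial size and depth $O(\log\log n)$ \cite{BKLM01}. Our circuits are obtained by iterating fixed first-order queries with arithmetic, which makes them uniform \cite{Imm99}. Sizes that depend on the input, such as $|\Omega|$, are handled by trying all their values in parallel.

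A function is \emph{$\NL$-computable} if its output has polynomial length and each output bit is decidable in $\NL$. Since $\NL$ is closed under complement, these functions are closed under composition.

Call a function of $\poly(n)$ bits \emph{cheap} if it is computable in space $O(\log n)$ and also by uniform $\AC$ circuits of size $\poly(n)$ and depth $O(\log\log n)$. A composition of a constant number of cheap functions is cheap. So is the application of a cheap function to each of $\poly(n)$ inputs.

\begin{lemma}\label{lem:cheap}
The following are cheap.
\begin{enumerate}[label=(\alph*)]
\item Any first-order query, with quantifiers ranging over strings of $O(\log n)$ bits.
\item Any $\AC^1$-computable function of a string of length $\poly(\log n)$. This includes the $\NL$-computable functions of such a string.
\item The product of a list of $O(\log n)$ elements of a group of order $n$ given by its table.
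\item Listing in increasing order a subset of size $O(\log n)$ of a linearly ordered set of size $\poly(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is standard. On inputs of length $m$, an $\AC^1$ function takes depth $O(\log m)$ and space $O(\log^2m)$, which gives (b). For (c), keep a running product in the space bound, and use a balanced binary tree in the circuit. For (d), a logspace machine can count. A circuit computes the successor relation on the subset by (a), and all its powers by $O(\log\log n)$ rounds of doubling.
\end{proof}

\subsection{Orders and Invariant Families}

Tuples are ordered lexicographically. Words are ordered first by length and then lexicographically. For subsets $A\ne B$ of a linearly ordered set, we put $A<B$ if the least element of their symmetric difference is in $A$. This is a linear order. All these comparisons are first-order, and they remain so when nested a constant number of times.

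\begin{lemma}\label{lem:words}
Consider a deterministic, possibly partial, automaton over an ordered alphabet, in which every state is reachable from the start state. Compare two states by comparing the least words that reach them. This is an $\NL$-computable linear order.
\end{lemma}

\begin{proof}
By determinism, different states have different least words. To spell the least word reaching $s$, begin at the start state and repeatedly follow the least letter that decreases the distance to $s$. Distances are $\NL$-computable, and two such walks can be followed side by side.
\end{proof}

A construction is \emph{invariant} if every isomorphism between two inputs carries the output for the first to the output for the second. Choices made earlier count as part of the input. A family of objects is \emph{listable} if a cheap function turns each string of $O(\log n)$ bits into a member of the family or a blank, and every member occurs. We use the numbering of the input to \emph{encode} the members of a family, but never to define which objects belong to it.

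\section{Canonical labeling of graphs in linear space}\label{sec:graphs}

In this section we prove Theorem~\ref{thm:graph}. Let $(V,c)$ be a colored graph with $V=[k]$. After replacing $c(v,w)$ by the pair $(c(v,w),c(w,v))$, we may assume that $c(w,v)$ is obtained from $c(v,w)$ by a fixed involution on colors.

\begin{definition}
An \emph{instance} is a triple $I=(K,\chi,\Gamma)$, where $\emptyset\neq K\subseteq V$, $\chi\colon K\to[k]$ is a vertex coloring, and $\Gamma$ is a connected undirected graph on $K$. An isomorphism of instances, possibly from different colored graphs, is a bijection preserving $c$, $\chi$, and $\Gamma$. The \emph{valence} of a vertex-colored graph is the largest number of neighbors that one vertex has in one color class.
\end{definition}

\subsection{Reducing the valence}

Let $I$ be an instance, and let $S=(s_1,\dots,s_m)$ be an ordered subset of $K$. Put
\[
\chi^1_S(v)=(\chi(v),c(s_1,v),\dots,c(s_m,v)),
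\]
and let $D_1,\dots,D_r$ be the classes of $\chi^1_S$ in increasing order. Let $\mu(v,D)$ be the most frequent value of $c(v,\cdot)$ on $D$, taking the least in case of a tie. Define $\chi_S(v)$ to be the rank of
\[
(\chi^1_S(v),\mu(v,D_1),\dots,\mu(v,D_r))
\]
among the tuples that occur.

For classes $C,C'$ of $\chi_S$, a color that $c$ takes on more than half of $C\times C'$ is the \emph{default} of $(C,C')$. Define a graph $\Gamma_S$ on $K$ as follows: distinct $v\in C$ and $w\in C'$ are adjacent unless $(C,C')$ has a default and it equals $c(v,w)$. This relation is symmetric, by the involution on colors. Both $\chi_S$ and $\Gamma_S$ are invariant, and computable in logarithmic space from $c$, $I$, and $S$.

\begin{lemma}[cf.\ \cite{ZKT85,Bab81}]\label{lem:valence}
For every integer $t\ge1$ there is $S_0\subseteq K$ with $|S_0|\le|K|/t$ such that $(\chi_S,\Gamma_S)$ has valence at most $4t$ for every ordered set $S\supseteq S_0$.
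\end{lemma}

\begin{proof}
Consider the following property of $S$, which does not depend on its order:
\begin{equation}\label{eq:star}
\text{for every $v\in K$ and every class $D$ of $\chi_S^1$, at most $2t$ vertices $w\in D$ have $c(v,w)\ne\mu(v,D)$.}
\end{equation}
It passes to supersets of $S$, since these only refine the classes. Start with $S=\emptyset$, and as long as some $(v,D)$ violates \eqref{eq:star}, add $v$ to $S$.

We track $\Phi=\sum_D\max(|D|-t,0)$, which lies between $0$ and $|K|$. Splitting a class never increases $\Phi$. A violating class has $|D|>2t$, and it is split into parts of size less than $|D|-2t$. If at least two parts are larger than $t$, its contribution falls from $|D|-t$ to at most $|D|-2t$. If exactly one is, it falls below $|D|-3t$. If none is, it falls to $0$. In each case $\Phi$ drops by at least $t$. So the process ends with a set $S_0$ of size at most $|K|/t$.

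Now let $S\supseteq S_0$, and let $C,C'$ be classes of $\chi_S$. If $|C'|\le4t$, there is nothing to prove. Otherwise let $D$ be the class of $\chi_S^1$ that contains $C'$. The color $\mu(v,D)$ is the same for all $v\in C$. By \eqref{eq:star}, each $v\in C$ has this color toward all but $2t<|C'|/2$ vertices of $C'$. It is therefore the default of $(C,C')$, and $v$ has at most $2t$ neighbors in $C'$.
\end{proof}

\subsection{Ordering a sparse set with few bits}

Writing down an order on $S_0$ would take about $|S_0|\log k$ bits. The next lemma replaces $\log k$ by the logarithm of the valence.

\begin{lemma}\label{lem:landmarks}
Let $1\le t\le d\le k$ be integers, and let $I=(K,\chi,\Gamma)$ be an instance of valence at most $d$. There is an invariant family $\mathcal S(I,d,t)$ of ordered subsets of $K$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every $S_0\subseteq K$ with $|S_0|\le|K|/t$ is contained in some member.
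\item An $\NL$-computable function of $I$ and a string of length $O((k/t)\log(2d)+\log k)$ outputs a member or a blank, and every member occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa=|K|$ and $W=(4d^2)^5$. Distances are measured in $\Gamma$, with $\dist(v,\emptyset)=\infty$. Given $S\subseteq K$, say that $v$ \emph{sees} $w$ if $\dist(v,w)<\dist(v,S)$. Members of $S$ neither see nor are seen, and enlarging $S$ only removes pairs from this relation. A \emph{hop} of \emph{type} $\omega\in[k]^5$ from $z_0$ to $z_5$ is a sequence $z_0,\dots,z_5$ in $K$ such that, for $1\le i\le5$, we have $\chi(z_i)=\omega_i$ and one of the following holds: $z_{i-1}=z_i$; they are adjacent in $\Gamma$; or one of them sees the other.

\textbf{The family.} Consider all triples $(S,r,h)$ with $r\in S\subseteq K$, $|S|\le7\kappa/t+1$, and $h\colon S\to[2W+1]$. Each defines a deterministic automaton with states $S$, start state $r$, and alphabet $[k]^5\times[2W+1]$. The letter $(\omega,a)$ takes $s$ to $s'$ if $s'$ is the \emph{only} member of $S$ that has $h(s')=a$ and is reached from $s$ by a hop of type $\omega$. If all states are reachable, order $S$ by Lemma~\ref{lem:words} and put the result in $\mathcal S(I,d,t)$. This family is invariant.

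To encode a triple, cut $[k]$ into $\lceil k/t\rceil$ intervals of length at most $t$. For each interval, list the offsets and $h$-values of the members of $S$ in it. This takes $O(1)$ bits per interval and $O(\log(2d))$ bits per member. Then append $r$. The automaton has size $\poly(k)$ and is $\NL$-computable, so (b) holds.

\textbf{Choosing $S$.} We turn to (a). Let $R$ contain each vertex of $K$ independently with probability $1/t$. Fix $v$, and list $K$ by nondecreasing distance from $v$. Relative to $R$, the vertex $v$ can see the $i$th vertex only if none of the first $i$ lies in $R$. So the expected number of vertices it sees is at most $\sum_{i\ge1}(1-1/t)^i<t$. If $p(R)$ counts the pairs $(v,w)$ such that $v$ sees $w$, then $t|R|+p(R)/t$ has expectation at most $2\kappa$. Fix $R$ with $|R|\le2\kappa/t$ and $p(R)\le2\kappa t$.

At most $4\kappa/t$ vertices see more than $t^2$ vertices or are seen by more than $t^2$. Let $S$ consist of these vertices, $R$, $S_0$, and an arbitrary vertex $r$. Then $|S|\le7\kappa/t+1$. Relative to $S$, every vertex sees at most $t^2$ vertices and is seen by at most $t^2$. Each step of a hop of a given type thus has at most $1+d+2t^2\le4d^2$ possibilities. Consequently, hops of one type from one vertex have at most $W$ endpoints.

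\textbf{Hops connect $S$.} For each $v\in K$, fix a nearest member $f(v)$ of $S$. If $v\notin S$, let $e(v)$ be the vertex just before $f(v)$ on a shortest path from $v$, so that $v$ sees $e(v)$. If $v\in S$, let $e(v)=v$. For every edge $vv'$ of $\Gamma$, the sequence
\[
f(v),\ e(v),\ v,\ v',\ e(v'),\ f(v')
\]
is a hop. As $\Gamma$ is connected, there is a tree on $S$, rooted at $r$, in which each $s'\ne r$ is reached from its parent by a hop. Fix one such hop for each $s'$.

\textbf{Choosing $h$.} Draw an arc from $s'$ to every other member of $S$ that is reached from the parent of $s'$ by a hop of the same type. This digraph has out-degree at most $W$. Every subgraph of its underlying graph therefore has a vertex of degree at most $2W$, and there is a proper coloring $h\colon S\to[2W+1]$. With this $h$, every edge of the tree is a transition of the automaton. All states are reachable, which proves (a).
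\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}

Set $d_0=k$. As long as $d_i>2^{10}$, set $t_i=\lceil\log d_i\rceil^2$ and $d_{i+1}=4t_i$. Let $\ell$ be the first index with $d_\ell\le2^{10}$, and set $t_\ell=1$. Then $\ell\in O(\log^*k)$, and $d_{i+1}\le d_i/2$ for $i<\ell$. The numbers $t_0,\dots,t_{\ell-1}$ thus decrease at least geometrically. Since $\log(2d_i)\le2\sqrt{t_i}$ for $i<\ell$, we get
\begin{equation}\label{eq:sum}
\sum_{i=0}^{\ell}\frac{\log(2d_i)}{t_i}\le 11+\sum_{i<\ell}\frac{2}{\sqrt{t_i}}\in O(1).
\end{equation}

\textbf{The procedure.} The \emph{code} of an instance under a linear order of $K$ consists of $|K|$, the list of $\chi$-values, and the matrix of $c$-values. At level $i$, the procedure receives an instance $I$ of valence at most $d_i$ and forms candidate orders of $K$.
\begin{itemize}
\item If $i=\ell$, the candidates are the members of $\mathcal S(I,d_\ell,1)$ that contain all of $K$.
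\item If $i<\ell$, there is one candidate for each $S\in\mathcal S(I,d_i,t_i)$ such that $(\chi_S,\Gamma_S)$ has valence at most $d_{i+1}$. Each connected component of $\Gamma_S$, colored by $\chi_S$, is an instance. Order it by a call at level $i+1$. Sort the components by their resulting codes, and concatenate their orders.
\end{itemize}
The procedure returns a candidate under which the code of $I$ is least. Ties, here and in the sorting, are broken by the input numbering. Lemmas~\ref{lem:valence} and~\ref{lem:landmarks}(a) show that a candidate exists. We start at level $0$ with $K=V$, with $\chi$ constant, and with $\Gamma$ complete.

\textbf{Correctness.} We show by downward induction on $i$ that isomorphic instances receive equal codes. At level $\ell$ this follows from the invariance of $\mathcal S$. Let $i<\ell$, and let $\varphi\colon I\to I'$ be an isomorphism. It matches the sets $S$ used for $I$ with those used for $I'$, and maps each component of $\Gamma_S$ isomorphically to a component of $\Gamma_{\varphi(S)}$. By induction, the two sorted lists of component codes are equal.

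Between different components, $c$ takes the default color. So the code of the candidate is determined by three things: the sorted list, the table of defaults, and the map from $\chi_S$-values to $\chi$-values. All three agree for $S$ and $\varphi(S)$. Hence $I$ and $I'$ have the same set of candidate codes, and the same least one. At level $0$ the code contains the whole color matrix, so the labeling is canonical.

\textbf{Space.} A call at level $i$ has an \emph{address} $(a_0,v_0,\dots,a_{i-1},v_{i-1})$. Here $a_j$ is the string that encodes the set $S$ chosen at level $j$, and $v_j$ is the least vertex of the component entered. By Lemma~\ref{lem:landmarks}(b) and \eqref{eq:sum}, addresses have $O(k)$ bits. The instance at an address is obtained from the input by at most $\ell$ successive $\NL$-computable maps on strings of length $\poly(k)$. Any bit of it can therefore be computed in additional space $O(\ell\log^2k)$, without recursive calls.

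To produce one bit of the order at an address of level $i$, run through all strings $a_i$, storing only the current string and the best one so far. Forming and comparing two candidates is an $\NL$ computation on the instance and on the orders of its components. It takes space $O(\log^2k)$ if we recompute each bit of those orders whenever it is needed. Thus level $i$ of the stack holds $O((k/t_i)\log(2d_i)+\log^2k)$ bits. By \eqref{eq:sum}, the total is $O(k)$.

\textbf{Depth.} An $\NL$-computable function of $\poly(k)$ bits has uniform circuits of constant depth and size $2^{O(k)}$, by the argument of Nepomnja\v{s}\v{c}i\u{\i} \cite{Nep70}. Indeed, guess $\lceil\sqrt k\rceil$ intermediate configurations and check all segments of the computation in parallel. This quantifies over $O(\sqrt k\log k)$ bits and shortens the computation by a factor of $\sqrt k$, so constantly many rounds suffice.

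The circuit first computes the instances at all $2^{O(k)}$ addresses, from level $0$ to level $\ell$. It then computes their orders, from level $\ell$ back to level $0$. Selecting the least of $2^{O(k)}$ codes also takes constant depth. The total depth is $O(\ell+1)$, and the size is $2^{O(k)}$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:codes}]
We use Babai's reduction \cite{BCGQ11}. An \emph{information set} of a code $C\le\mathbb F^k$ is a set $A\subseteq[k]$ such that restriction $C\to\mathbb F^A$ is bijective. For $i\in A$, let $c_A(i,j)$ be the $j$th entry of the codeword that restricts to the $i$th unit vector. For $i\notin A$, let $c_A(i,j)$ be a special color. These codewords form a basis. Hence two codes are equivalent if and only if they have information sets whose colored graphs are isomorphic. Vectors and sets of coordinates take $O(k)$ bits, and a vector--matrix product takes space $O(\log k)$. So exhaustive search finds all the graphs in space $O(k)$, or in constant depth and size $2^{O(k)}$. Now apply Theorem~\ref{thm:graph}.
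\end{proof}

\section{Ordering the orbits on the socle}\label{sec:frames}

From now on, $G$ is a Fitting-free group of order $n>1$, with socle factors $T_x$ ($x\in\Omega$), and $k=|\Omega|\le\log n$.

\subsection{Markings, forests, and frames}

Let $\lambda=C_0\lceil\log n\rceil$. A \emph{marking} chooses seven elements $s_{x,1},\dots,s_{x,7}$ in each $T_x$, such that every element of $T_x$ is a word of length at most $\lambda$ in them and their inverses. The least such word is the \emph{name} of the element. Names have $O(\log n)$ bits. Markings exist by Theorem~\ref{thm:cfsg}(a).

\begin{lemma}\label{lem:socle}
The subgroups $T_x$ can be computed cheaply. The family of all markings, together with the names they define, is listable.
\end{lemma}

\begin{proof}
For each $7$-tuple in $G$, compute the set $B$ of values of all words of length at most $\lambda$, using Lemma~\ref{lem:cheap}(c). Keep $B$ if it is a nontrivial subgroup and each of its conjugates equals $B$ or commutes with $B$. Such a subgroup is normal in its normal closure. It is therefore subnormal, and contains some $T_x$. Every $T_x$ is kept, so the $T_x$ are the inclusion-minimal sets kept. Number them by their least nonidentity elements, using Lemma~\ref{lem:cheap}(d).

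Encode a marking by the seven elements $s_i=\prod_xs_{x,i}$. We recover $s_{x,i}$ as the unique $t\in T_x$ such that $t^{-1}s_i$ centralizes $T_x$. Evaluating all words of length at most $\lambda$ then checks the marking and gives the names.
\end{proof}

For each orbit $\Delta$ of $G$ on $\Omega$, choose an unrefinable chain of blocks $B_0\subsetneq B_1\subsetneq\dots\subsetneq B_h=\Delta$ with $|B_0|=1$. The images of these blocks under $G$ form a rooted tree under inclusion, the structure tree of \cite{BCQ12}. We call these images \emph{nodes}. A singleton $\{x\}$ is a \emph{factor node}, written $x$, and the other nodes are \emph{branching}. Below each factor node $x$ we attach the pairs $(x,t)$, $t\in T_x$, as its children, and we call these pairs \emph{points}. The resulting trees, one per orbit, form a \emph{structure forest}. The group $G$ acts on the forest, and it acts faithfully on the points.

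For a node $u$, we use the following notation:
\begin{itemize}
\item $\ch(u)$ is the set of its children, $q_u=|\ch(u)|$, and $P_u=G_u^{\ch(u)}$;
\item $M_u\trianglelefteq G$ is the kernel of the action on $u^G$, the set of nodes at the depth of $u$ in its tree.
\end{itemize}
There are fewer than $2k$ nodes, each of depth at most $\log k$. For branching $u$ the group $P_u$ is primitive, and $\sum_{u\text{ branching}}q_u\le2k$. A branching node is \emph{giant} if $P_u$ is a giant, and \emph{small} otherwise. A giant node is \emph{active} if $M_u$ acts nontrivially on $\ch(u)$, and \emph{passive} otherwise. All of these conditions are first-order; for example, a giant is recognized by its degree and its $3$-cycles.

\begin{lemma}\label{lem:forests}
The family of all structure forests is listable.
\end{lemma}

\begin{proof}
For each $x\in\Omega$, write in unary the number of blocks in the chain of its orbit that contain $x$. Since block sizes at least double along a chain, this takes $O(k)$ bits. Subsets of $\Omega$ have at most $\log n$ bits. So it is a first-order task to check that the sets form unrefinable chains of blocks, and to form their images. Number the nodes by Lemma~\ref{lem:cheap}(d).
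\end{proof}

\begin{definition}
A \emph{frame} consists of a marking, a structure forest, and a linear order on $\ch(u)$ for every node $u$, where the children of a factor node are ordered by their names.
\end{definition}

In the rest of this section, we will establish the following.

\begin{proposition}\label{prop:frames}
There is a nonempty, invariant, listable family of frames for $G$.
\end{proposition}

\subsection{Small nodes}

Part (a) of the next lemma will be needed again in Section~\ref{sec:sieves}.

\begin{lemma}\label{lem:small}
For a small node $u$ there are invariant families
\begin{enumerate}[label=(\alph*)]
\item $\mathcal N_u$ of subsets of $P_u$, which includes every subnormal subgroup of $P_u$, and
\item $\mathcal O_u$ of linear orders on $\ch(u)$, which is nonempty,
\end{enumerate}
each of which is listable using strings of only $O(q_u)$ bits.
\end{lemma}

\begin{proof}
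Write $q=q_u$ and $b=10+\lceil\sqrt q\rceil\lceil\log q\rceil$. Then $\log|P_u|\le b$, by Theorem~\ref{thm:cfsg}(c) if $q\ge7$, and because $6!<2^{10}$ otherwise. So $P_u$ has a base of size at most $b$. An element of $P_u$ is specified by such a base and its image, in $O(b\log q)$ bits, and is recovered by searching $G_u$. A tuple $\tau$ of $19\lceil\log q\rceil$ elements of $P_u$ thus takes $O(\sqrt q\log^3q)\subseteq O(q)$ bits.

Let $N(\tau)$ be the set of products of at most $C_0b$ powers $g^e$, where $g$ is in $\tau$ and $|e|\le q$. Each such product is described by $O(b\log q)\subseteq O(\log n)$ bits, and can be evaluated by Lemma~\ref{lem:cheap}(b). Hence $N(\tau)$ is cheap to compute. Let $\mathcal N_u$ consist of all the sets $N(\tau)$.

Let $N$ be subnormal in $P_u$. A composition series of $N$ extends to one of $P_u$, so it has at most $\frac83\log q$ factors, by Theorem~\ref{thm:cfsg}(d). For a non-Abelian factor, lift to $N$ the seven elements of Theorem~\ref{thm:cfsg}(a). For an Abelian factor, whose order is a prime at most $q$, lift one generator. Let $\tau$ list these lifts, padded with identities. Descending the series, we write any element of $N$ as a product in which a factor $Q$ contributes at most $C_0\log|Q|$ powers. The total is at most $C_0\log|N|\le C_0b$. So $N=N(\tau)$, which proves (a).

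For (b), take any $\tau$ that generates a transitive group, and any $y\in\ch(u)$. These form an automaton on $\ch(u)$, with start state $y$ and one letter per position of $\tau$. Let $\mathcal O_u$ consist of the orders that Lemma~\ref{lem:words} gives for these automata. A suitable $\tau$ exists by the case $N=P_u$ above.
\end{proof}

\subsection{Active nodes}

Two active nodes $u,v$, possibly in different trees, are \emph{linked} if $B=M_u\cap M_v$ acts nontrivially on $\ch(u)$ and there is a $B$-equivariant bijection $\ch(u)\to\ch(v)$. In that case $B$ acts as a giant on both sets, because $B\trianglelefteq G$. The bijection is then unique: it sends $y$ to the child $z$ of $v$ with $B_y=B_z$. Both the relation and the bijection are thus first-order definable.

\begin{lemma}\label{lem:active}
Linking is an equivalence relation on the active nodes. If $F$ contains one node from each class, then $\prod_{u\in F}(q_u!/2)\le n$.
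\end{lemma}

\begin{proof}
Fix a chief series $G=G_0>G_1>\dots>G_r=1$. For an active node $u$, let $i=i(u)$ be the largest index such that $M_u\cap G_i$ acts nontrivially on $\ch(u)$. This normal subgroup of $G$ acts there as a giant, and it is not contained in $G_{i+1}$. So it covers the chief factor $Q_i=G_i/G_{i+1}$, meaning that it maps onto it. We obtain a homomorphism
\[
\rho_u\colon Q_i\cong(M_u\cap G_i)/(M_u\cap G_{i+1})\longrightarrow\Sym(\ch(u))
\]
whose image is a giant. It follows that $Q_i$ is a direct product of non-Abelian simple groups. Exactly one of them, say $R(u)$, is not in the kernel, and it maps isomorphically onto $\Alt(\ch(u))$.

We claim that $u$ and $v$ are linked if and only if $(i(u),R(u))=(i(v),R(v))$. The lemma follows from the claim, since distinct pairs are distinct terms in the list of composition factors of $G$. Write $B=M_u\cap M_v$ and $i=i(u)$.

Suppose the pairs are equal. The group $B\cap G_i$ contains $[M_u\cap G_i,M_v\cap G_i]$, so it covers the perfect group $Q_i$. It acts on $\ch(u)$ and $\ch(v)$ through $\rho_u$ and $\rho_v$, which have the same kernel and alternating images. Hence there is a $(B\cap G_i)$-equivariant bijection $f\colon\ch(u)\to\ch(v)$. It is unique, since giants have trivial centralizer. As $B$ normalizes $B\cap G_i$, uniqueness makes $f$ equivariant under all of $B$. So $u$ and $v$ are linked.

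Conversely, suppose they are linked. Both $B$ and $M_u\cap G_i$ act as giants on $\ch(u)$, and their commutator lies in $B\cap G_i$. So $B\cap G_i$ acts nontrivially on $\ch(u)$, and hence on $\ch(v)$. This gives $i(v)\ge i$, and equality follows by symmetry. Moreover $B\cap G_i$ is normal in $G$ and not contained in $G_{i+1}$, so it covers $Q_i$. The equivariant bijection therefore intertwines $\rho_u$ and $\rho_v$. Their kernels agree, and $R(u)=R(v)$.
\end{proof}

\subsection{Passive nodes}

Let $u$ be passive. A \emph{guide} for $u$ is a small or active node $v$, in the same tree and of smaller depth, such that the permutation groups
\[
(G_y\cap M_v)^{\ch(v)},\qquad y\in\ch(u),
\]
are pairwise distinct. An order on $\ch(v)$ orders the permutations of $\ch(v)$, and so the sets of such permutations. If $v$ is a guide, it thereby induces an order on $\ch(u)$. The guide relation and the induced order are first-order definable.

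\begin{lemma}\label{lem:passive}
Every passive node has a guide.
\end{lemma}

\begin{proof}
Let $u$ be passive. List the nodes of smaller depth in its tree as $v_1,\dots,v_r$, by nondecreasing depth. Let $L_i$ be the subgroup that fixes every child of $v_1,\dots,v_{i-1}$. Then $L_1=G$ and $L_{r+1}=M_u$. Also $L_i\trianglelefteq M_{v_i}$, and $L_{i+1}$ is the kernel of $L_i$ on $\ch(v_i)$.

The groups $E_i=L_i\cap G_u$ form a subnormal chain in $G_u$. Each therefore acts on $\ch(u)$ trivially or as a giant. The first acts as a giant and the last acts trivially. Choose $i$ such that $E_i$ acts as a giant and $E_{i+1}$ acts trivially, and let $v=v_i$. Since $L_i\ne L_{i+1}$, the group $M_v$ acts nontrivially on $\ch(v)$. So the branching node $v$ is not passive.

Let $H=G_u\cap M_v$, and let $Z$ be the kernel of $H$ on $\ch(v)$. Both $Z$ and $E_i$ are normal in $H$, so $[Z,E_i]\le Z\cap E_i=E_{i+1}$. Thus $Z^{\ch(u)}$ centralizes a giant, and is trivial. The stabilizers $H_y=G_y\cap M_v$, for $y\in\ch(u)$, consequently all contain $Z$. They are pairwise distinct, because $H$ acts as a giant on $\ch(u)$. Hence their images in $H/Z\cong H^{\ch(v)}$ are pairwise distinct.
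\end{proof}

\subsection{Proof of Proposition~\ref{prop:frames}}

Make the following choices in all possible ways.
\begin{enumerate}
\item Choose a marking and a structure forest.
\item For each small node $u$, choose an order from $\mathcal O_u$.
\item Choose a set $F$ with one active node from each linking class, and an arbitrary order on $\ch(u)$ for each $u\in F$. Transport these orders to the other active nodes along the equivariant bijections.
\end{enumerate}
The first step takes $O(\log n)$ bits by Lemmas~\ref{lem:socle} and~\ref{lem:forests}. The second takes $\sum_uO(q_u)\subseteq O(k)$ bits by Lemma~\ref{lem:small}. The third takes $O(k)+\sum_{u\in F}O(q_u\log q_u)$ bits, which is $O(\log n)$ by Lemma~\ref{lem:active}. Splitting a string into these pieces is cheap by Lemma~\ref{lem:cheap}(b).

The passive nodes need no further choices. First compute, for every passive $u$ and every guide $v$ for it, the order that $v$ induces on $\ch(u)$. These orders form a table of $\poly(k)$ bits. Then treat the passive nodes by increasing depth. When we reach $u$, all nodes of smaller depth in its tree have ordered children. So these nodes are themselves linearly ordered, first by depth and then lexicographically by their paths from the root. Give $\ch(u)$ the order induced by the first guide, which exists by Lemma~\ref{lem:passive}. This takes at most $\log k$ rounds of a first-order query on $\poly(k)$ bits, so it is cheap by Lemma~\ref{lem:cheap}(b).

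At every step the set of allowed choices is nonempty and invariant. Hence so is the resulting family of frames.\qed

\section{Reduction to graph canonization}\label{sec:sieves}

Fix a frame, and let $J$ be the set of its trees. The frame orders the factor nodes within each tree, lexicographically by their paths from the root. It does not order $J$. The \emph{label} of a point $(x,t)$ consists of the position of $x$ in its tree and the name of $t$. Labels have $O(\log n)$ bits, and points of the same tree have distinct labels. For $g\in G$ and $j\in J$, let $g|_j$ be the permutation that $g$ induces on the labels of tree $j$. We store it as a set of pairs of labels, so such permutations can be compared even across trees. For $A\subseteq J$, let $G_A$ be the subgroup that acts trivially on every tree in $A$.

\subsection{Sieves}

\begin{definition}
A \emph{sieve} assigns a subset $N_u\subseteq P_u$ to each node $u$. An element $g\in G$ is \emph{reduced at $u$} if, for every $\nu\in N_u$,
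\[
(y^g)_{y\in\ch(u)}\le(y^{\nu g})_{y\in\ch(u)}.
\]
Here the tuples are indexed in the order of $\ch(u)$, and their entries are compared in the order of $\ch(u^g)$. For $j\in J$, let
\[
U_j=\{g\in G: g\text{ is reduced at every node outside tree }j\}.
\]
A set $A\subseteq J$ is \emph{closed} if $U_j\subseteq G_A$ for all $j\notin A$. The sieve is \emph{valid} if:
\begin{enumerate}[label=(V\arabic*)]
\item for each $j$, the map $g\mapsto g|_j$ is injective on $U_j$; and
\item for each closed $A\ne J$, there is $j\notin A$ such that $A\cup\{j\}$ is closed and $\{g|_j:g\in U_j\}=\{g|_j:g\in G_A\}$.
\end{enumerate}
\end{definition}

The sets $U_j$ play the role of the rows of a matrix in reduced echelon form. Since $|J|\le\log n$, validity is a first-order property.

\begin{lemma}\label{lem:generate}
For a valid sieve, every $U_j$ is nonempty, and the sets $U_j$ together generate $G$.
\end{lemma}

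\begin{proof}
The empty set is closed. So (V2) yields a chain of closed sets from $\emptyset$ to $J$ that adds one tree at a time. Consider a step from $A$ to $A\cup\{j\}$, and let $g\in G_A$. There is $h\in U_j\subseteq G_A$ with $h|_j=g|_j$, and then $gh^{-1}\in G_{A\cup\{j\}}$. The lemma follows, since $G_\emptyset=G$ and $G_J=1$.
\end{proof}

\begin{proposition}\label{prop:sieves}
For each frame there is a nonempty, invariant, listable family of valid sieves.
\end{proposition}

\begin{proof}
\textbf{The family.} For a small node, let $\mathcal N_u$ be as in Lemma~\ref{lem:small}. For a giant node, let $\mathcal N_u=\{1,\Alt(\ch(u)),P_u\}$. For a factor node $x$ we have $\Inn(T_x)\le P_x\le\Aut(T_x)$, and we let $\mathcal N_x$ consist of all unions of cosets of $\Inn(T_x)$ in $P_x$. Our family consists of the valid sieves with $N_u\in\mathcal N_u$ for all $u$. It is invariant.

The cosets at a factor node correspond to the cosets of $T_xC_G(T_x)$ in $N_G(T_x)$. There are at most $\log|T_x|$ of them, by Theorem~\ref{thm:cfsg}(b), and we number them by their least elements using Lemma~\ref{lem:cheap}(d). A choice of $N_u$ thus takes $\log|T_x|$ bits at a factor node $x$, two bits at a giant node, and $O(q_u)$ bits at a small node. The total is $O(\log n)$. Membership in $\Alt(\ch(u))$ is cheap by Lemma~\ref{lem:cheap}(b), and invalid sieves are discarded by a first-order test. So the family is listable. It remains to exhibit a member.

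\textbf{A sieve from a stabilizer chain.} Number the trees $1,\dots,|J|$ in any way. List the nodes as $u_1,\dots,u_r$, tree by tree, with parents before children. Let $K_i$ be the subgroup that fixes every child of $u_1,\dots,u_{i-1}$. It fixes $u_i$, and $K_{i+1}$ is its kernel on $\ch(u_i)$. Put
\[
N_{u_i}=K_i^{\ch(u_i)}.
\]
The group $K_i$ is subnormal in $G$, hence in $G_{u_i}$, so $N_{u_i}$ is subnormal in $P_{u_i}$. This shows that $N_{u_i}\in\mathcal N_{u_i}$ when $u_i$ is branching. If $u_i=x$ is a factor node, then $T_x$ fixes the children of all other nodes. So $T_x\le K_i$, and again $N_x\in\mathcal N_x$.

\textbf{Validity.} Whether $g$ is reduced at $u$ depends only on the restriction of $g$ to $\ch(u)$, and the identity is reduced everywhere. The elements that agree with $g$ on the children of $u_1,\dots,u_{i-1}$ form the coset $K_ig$. Their restrictions to $\ch(u_i)$ are the maps $\nu g$ with $\nu\in N_{u_i}$. Exactly one of these maps is lexicographically least. Therefore:
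\begin{equation}\label{eq:reduce}
\text{$K_ig$ contains elements reduced at $u_i$, and all of them agree on $\ch(u_i)$.}
\end{equation}

Apply \eqref{eq:reduce} successively to the nodes of the trees before $j$. It shows that every element of $U_j$ agrees with the identity on these trees, that is, $U_j\subseteq G_{[j-1]}$. If two elements of $U_j$ also agree on tree $j$, then the same argument shows that they agree on all later trees. Since the action on points is faithful, they are equal. This is (V1).

Next let $g\in G_{[j-1]}$. Using \eqref{eq:reduce}, modify $g$ at the nodes of the trees after $j$, one node at a time, to make it reduced there. No modification changes the action on the children of earlier nodes. The result lies in $U_j$ and agrees with $g$ on tree $j$. Thus $U_j$ and $G_{[j-1]}$ have the same set of restrictions to tree $j$.

Finally, let $A\ne J$ be closed, and let $j$ be the least index outside $A$. Then $U_j\subseteq G_A\subseteq G_{[j-1]}$, so these three sets have the same restrictions to tree $j$. Every $j'\notin A\cup\{j\}$ is larger than $j$, so $U_{j'}$ acts trivially on tree $j$ as well as on $A$. Hence $A\cup\{j\}$ is closed. This is (V2).
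\end{proof}

\subsection{The colored graph}

Let $a$ be a pair consisting of a frame and a valid sieve. Color the ordered pairs of trees by
\[
c_a(j,j')=\{(g|_j,\,g|_{j'}):g\in U_j\}.
\]
The colors do not involve the numbering of $G$ or of $J$. Thus an isomorphism of groups that carries $a$ to $a'$ induces an isomorphism from $(J,c_a)$ to $(J',c_{a'})$.

Given also a linear order $\prec$ on $J$, extend the label of each point by the position of its tree. All points now have distinct labels. Let $\pi^{a,\prec}$ be the resulting faithful representation of $G$ on the set of extended labels.

\begin{lemma}\label{lem:determine}
The image of $\pi^{a,\prec}$ is determined by the matrix of $c_a$ written in the order $\prec$.
\end{lemma}

\begin{proof}
Consider the row of a tree $j$. The first coordinates in any of its entries are the permutations $g|_j$ with $g\in U_j$. By (V1), each of them is paired in $c_a(j,j')$ with exactly one permutation, namely $g|_{j'}$. So the row determines the set $\pi^{a,\prec}(U_j)$. By Lemma~\ref{lem:generate}, these sets are nonempty and generate the image.
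\end{proof}

\section{Fitting-free group isomorphism in $\LS$ and $\FOLL$}

We now prove Theorem~\ref{thm:main}.

\begin{proof}
(a) A group has a nontrivial Abelian normal subgroup exactly when some nonidentity element commutes with all its conjugates. This is a first-order test, as noted in \cite{GJL25}. Assume from now on that $G$ is Fitting-free and nontrivial.

\textbf{Step 1.} List the pairs $a$ consisting of a frame from Proposition~\ref{prop:frames} and a valid sieve from Proposition~\ref{prop:sieves}. They form a nonempty invariant family $\mathcal A(G)$.

\textbf{Step 2.} For each $a$, compare all the colors of $c_a$ with one another. Each color is a set of pairs of sets of pairs of labels, so this is first-order. By Lemma~\ref{lem:cheap}(b), we can then replace each color by its rank among those that occur. We obtain a colored graph on $|J|\le\log n$ vertices. Compute its canonical order $\prec_a$, which is cheap by Theorem~\ref{thm:graph}.

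\textbf{Step 3.} Compute each representation $\pi^{a,\prec_a}$ and its image $\Pi_a$. Compare the images as sets of permutations, which is first-order. Let $\Pi(G)$ be the least of them. Output $\pi_G=\pi^{a_0,\prec_{a_0}}$ for the first $a_0$ on the list with $\Pi_{a_0}=\Pi(G)$.

This is a composition of constantly many cheap functions, so it is cheap. Let $\varphi\colon G\to H$ be an isomorphism. It maps $\mathcal A(G)$ onto $\mathcal A(H)$. For each $a$, the graphs of $a$ and $\varphi(a)$ are isomorphic. In particular they use the same set of colors, and so the same ranks. Their matrices in the canonical orders therefore coincide, and Lemma~\ref{lem:determine} gives $\Pi_a=\Pi_{\varphi(a)}$. Hence $\Pi(G)=\Pi(H)$.

\medskip
(b) Reject if $|H|\ne|G|$ or $H$ is not Fitting-free. Otherwise, since $\Pi(G)\cong G$ and $\Pi(H)\cong H$, part (a) shows that $G\cong H$ if and only if $\Pi(G)=\Pi(H)$. In that case, map $g$ to the unique $h\in H$ with $\pi_H(h)=\pi_G(g)$. This is an isomorphism. Both the test and the map are first-order in the outputs of (a).

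\medskip
(c) Whenever $\pi^{a,\prec}$ has image $\Pi(G)$, let $\beta(a,\prec)$ be the automorphism of $G$ that sends $g$ to the element $g'$ with $\pi^{a,\prec}(g')=\pi_G(g)$. Write $\prec_0$ for $\prec_{a_0}$, and let $\Sigma=\Aut(J,c_{a_0})$. For $\sigma\in\Sigma$, Lemma~\ref{lem:determine} shows that $\beta_\sigma=\beta(a_0,\prec_0^\sigma)$ is defined. It is conjugation by the permutation of the points that moves each tree $j$ to $j^\sigma$ and preserves labels. So $\sigma\mapsto\beta_\sigma$ is a homomorphism.

Let $\alpha\in\Aut(G)$, and let $a=a_0^\alpha$. The matrix of $c_a$ in the order $\prec_a$ equals that of $c_{a_0}$ in the order $\prec_0$. Pulling $\prec_a$ back along $\alpha$ therefore gives $\prec_0^\sigma$ for some $\sigma\in\Sigma$. Then $\beta(a,\prec_a)$ is $\beta_\sigma$ followed by $\alpha$. It follows that $\Aut(G)$ is generated by the $\beta(a,\prec_a)$ with $\Pi_a=\Pi(G)$, together with the $\beta_\sigma$ for $\sigma$ in a generating set of $\Sigma$.

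To find such a set, list $J$ as $j_1,\dots,j_m$. For every $i\le m$ and $j\in J$, form two copies of the graph, one with $(j_1,\dots,j_{i-1},j_i)$ individualized and one with $(j_1,\dots,j_{i-1},j)$ individualized. Apply Theorem~\ref{thm:graph} to both. This produces an element of $\Sigma$ that fixes $j_1,\dots,j_{i-1}$ and sends $j_i$ to $j$, whenever one exists. These elements are coset representatives for a stabilizer chain of $\Sigma$, so they generate it. All of these computations are cheap.
\end{proof}

A logspace machine can also sort $G$ by the values of $\pi_G$. So in $\LS$ we obtain a canonical multiplication table on $[n]$ as well.

\section{Conclusion}

We have shown that Fitting-free groups given by multiplication tables can be canonized, and hence tested for isomorphism, in $\LS$ and in $\FOLL$. Along the way we obtained a canonical labeling of $k$-vertex graphs in space $O(k)$. We close with two problems.

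\begin{question}
Is isomorphism of Fitting-free groups in $\mathsf{NC}^1$, or even in $\AC^0$?
\end{question}

The graph canonization step already has depth $O(\log^*n)$. One obstacle that remains is the evaluation of words of length $\Theta(\log n)$ in a multiplication table, which we use to name the elements of large simple factors.

\begin{question}
Given oracle access to the edge set, can isomorphism of arbitrary hypergraphs on $k$ vertices be decided in space $O(k)$?
\end{question}

Our reduction to a binary structure uses the group law, and the valence argument of Section~\ref{sec:graphs} does not apply as it stands to relations of unbounded arity.

\end{document}
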